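\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Imag}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Finite-gap operators with elliptic coefficients]
{Finite-gap operators of higher order with elliptic coefficients: the number of spectral curves and the irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-gap differential operators of order $N\geq 3$ with elliptic coefficients. A spectral curve of genus $g$ can cover the elliptic curve with degree $n$ only if $n\geq\sum_{j=1}^g\lceil j/(N-1)\rceil$. For a generic lattice this condition is sufficient, and the spectral curves are counted by an infinite product. For $N\geq4$ and all but finitely many elliptic curves we determine the irreducible components of the space of spectral data of given genus and degree: the exact lattice of periods is a complete invariant. This fails for $N=3$. As an application we solve the Severi problem for the spectral curves of the Calogero--Moser system on a generic elliptic curve.
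\end{abstract}

\maketitle

\section{Introduction}

Hermite solved Lam\'e's equation $-\psi''+l(l+1)\wp(x)\psi=E\psi$ $(l\in\Z_{>0})$ by functions which are multiplied by a constant when $x$ is shifted by a period. In the form due to Krichever \cite{Kr2}, the multiplier for the period $2\omega_j$ is
\begin{equation}
\exp\bigl(-2\eta_j\alpha+2\omega_j(\zeta(\alpha)+\kappa)\bigr),\qquad \eta_j=\zeta(\omega_j), \label{HK}
\end{equation}
and $\alpha$ maps the spectral curve onto the elliptic curve. Takemura \cite{Tak} established this Hermite--Krichever Ansatz for second-order equations with additional apparent singularities, and used it to study new finite-gap potentials. In his examples the number of poles does not determine the genus of the spectral curve. This leads to the basic questions of the subject: which genera occur, how often, and into which families do the operators fall?

We consider these questions for operators of higher order,
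\begin{equation}
L=D^N+u_1D^{N-1}+u_2(x)D^{N-2}+\dots+u_N(x),\qquad D=\frac1{2\pi\ii}\frac d{dx}, \label{L}
\end{equation}
where $u_1$ is constant and $u_2,\dots,u_N$ are elliptic for $\Lambda=\Z+\tau\Z$. The operator is called \emph{finite-gap}, or algebraically integrable, if it commutes with an operator of order prime to $N$. This happens exactly when all solutions of $L\psi=E\psi$ are meromorphic for all $E$ (see \cite{GW,CEO} and \cite[\S2.4]{ER}). The criterion gives algebraic equations for the coefficients, but it does not describe their solution set.

For $N=2$ that set has been studied since Airault, McKean and Moser \cite{AMM}. Treibich and Verdier \cite{TV} proved that there are finitely many spectral curves of each degree $n$, and that $g(g+1)\leq 2n$. For recent work see \cite{Tre,CWW}. Much less is known for $N\geq3$. Weikard \cite{Wei} developed the Floquet theory. Etingof and Rains \cite{ER} posed the classification problem and obtained a conjecturally complete list for $N=3$ and one pole. We know of no earlier description of the families with an arbitrary number of poles.

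A finite-gap operator has a spectral curve, whose normalization has some genus $g$ and covers $\C/\Lambda$ with some degree $n$. When the spectral curve is nonsingular, $n$ is the number of poles, in the sense that $u_2=\frac N{4\pi^2}\sum_{i=1}^n\wp(x-x_i)+\mathrm{const}$. We denote the space of these spectral data by $\M^N_{g,n}(\tau)$. If $k$ is the quasi-momentum for the period $1$, then $E=W(k)+O(1/k)$ with a monic polynomial $W$ of degree $N$, the \emph{dispersion polynomial}. Define
\begin{equation}
n_N(g)=\sum_{j=1}^g\Bigl\lceil\frac j{N-1}\Bigr\rceil,\qquad
\sum_{g,n\geq0}C_N(g,n)s^gq^n=\prod_{l\geq1}\Bigl(1+\frac{s\,q^l}{(1-q^l)^2}\Bigr)^{N-1}. \label{gen}
\end{equation}
The product is a power of MacMahon's generating function \cite{Mac}.

Our first result (Theorem \ref{thm:count}) holds for $N\geq3$. For every lattice, $\M^N_{g,n}(\tau)$ is empty if $n<n_N(g)$, and all its components have dimension $N$. For generic $\tau$ and $W$ there are exactly $C_N(g,n)$ spectral data, and the corresponding operators form $C_N(g,n)$ Jacobians of nonsingular curves.

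Our main result (Theorem \ref{thm:main}) holds for $N\geq4$ and $g\geq2$. Apart from finitely many values of $j(\tau)$, \emph{two points of $\M^N_{g,n}(\tau)$ lie on the same irreducible component if and only if they have the same exact lattice of periods}. The number of components is
\begin{equation}
\sum_{e\mid n,\ \ n/e\geq n_N(g)}\sigma_1(e), \label{ncomp}
\end{equation}
where $\sigma_1$ is the sum of divisors. The hypothesis $N\geq4$ cannot be weakened.

For large $N$ the theorem solves a Severi problem (cf.\ \cite{Har}). It gives the components of the family of elliptic Calogero--Moser spectral curves of fixed geometric genus (Corollary \ref{cor:severi}). These families were studied by Grushevsky and Krichever \cite{GK}, and the singularities of general members of Severi varieties on the ambient ruled surface by Chang, Chen and Zahariuc \cite{CCZ}. Lattices also index the components in the work of Bujokas \cite{Buj} on covers of an elliptic curve and of Zahariuc \cite{Zah} on abelian surfaces.

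The proofs start from the equation of the spectral curve found by D'Hoker and Phong \cite{DP}. From it we derive an a priori bound, which shows that every component is visible as $q=e^{2\pi\ii\tau}\to0$. In this limit the curve is a sphere with small handles at double points of the free Bloch curve. Such handles are familiar from Krichever's perturbation theory \cite{Kr3}, and related curves describe vacua of supersymmetric gauge theories \cite{Hol}. The main step is to find how the handles are transformed when double points collide. We do not solve the equations near a collision. Instead we apply the maximum principle to the moduli of the part of the curve where the collision takes place.

Section \ref{sec:HK} introduces the spectral data and proves the bound. In section \ref{sec:lim} we study the limit $q\to0$ and count the curves. The components are determined in section \ref{sec:irr}. Section \ref{sec:exa} contains examples, including the counterexample for $N=3$, and section \ref{sec:rmk} lists what remains open. The classical formulae and estimates that we use are collected in the appendix.

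\section{Finite-gap operators and the Hermite--Krichever Ansatz}\label{sec:HK}

Throughout, $N\geq3$, $2\omega_1=1$, $2\omega_3=\tau$ lies in the upper half plane $\mathbb H$, $q=e^{2\pi\ii\tau}$ and $X=\C/\Lambda$. We write $\Pol_N\cong\C^N$ for the space of monic polynomials of degree $N$.

\subsection{Spectral data}\label{sec:data}
A \emph{spectral datum} consists of a compact Riemann surface $\Gamma$, a point $p\in\Gamma$, two germs $k,\alpha$ at $p$ and a meromorphic function $E$ on $\Gamma$, subject to the following conditions.
\begin{itemize}
\item[(a)] The germ $k$ has a simple pole, $\alpha$ is holomorphic with $\alpha(p)=0$, and
\[
\mu=e^{2\pi\ii k},\qquad \nu=e^{2\pi\ii(\tau k+\alpha)}
\]
extend to holomorphic functions without zeros on $\Gamma\setminus\{p\}$.
\item[(b)] The only pole of $E$ is $p$, and $E=W(k)+O(1/k)$ for some $W\in\Pol_N$.
\end{itemize}

We recall the relation with operators (see \cite{Kr1,SW}). The centralizer $\mathcal A$ of a finite-gap operator $L$ is the coordinate ring of an irreducible affine curve, the spectral curve, which is completed by one smooth point $p$. Let $\Gamma$ be its normalization and $E$ the function given by $L$. The joint eigenfunction $\psi(x,P)$ with $\psi(x_0,P)=1$ is meromorphic in $x$ and in $P\in\Gamma\setminus\{p\}$. Near $p$ it equals $e^{2\pi\ii(x-x_0)k_0}(1+O(1/k_0))$, where $k_0=E^{1/N}-u_1/N$. For generic $E$ its $N$ branches form a basis of solutions of $L\psi=E\psi$.

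The coefficients of the elements of $\mathcal A$ are differential polynomials in the $u_j$, so they are elliptic. Hence $\psi(x+1)=\mu\psi(x)$ and $\psi(x+\tau)=\nu\psi(x)$. The multipliers are eigenvalues of invertible matrices that are entire in $E$, and we obtain a spectral datum.

Conversely, Krichever's construction attaches to a datum a family of operators with nonsingular spectral curve $\Gamma$, parametrized by the Jacobian of $\Gamma$, and every operator with this datum and a nonsingular spectral curve is obtained in this way. Uniqueness of the Baker--Akhiezer function gives $\psi(x+1)=\mu\psi(x)$ and $\psi(x+\tau)=\nu\psi(x)$, so the coefficients are elliptic. A datum may also belong to operators with a singular spectral curve. The following lemma gives a condition that excludes them.

\begin{lemma}\label{lem:smooth}
If $(\mu,\nu,E)$ is an injective immersion of $\Gamma\setminus\{p\}$, then every finite-gap operator with this datum has a nonsingular spectral curve.
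\end{lemma}
\begin{proof}
Let $f$ be a rational function on $\Gamma$ with no pole except $p$. There is a polynomial $r\neq0$ with $r(E)f\in\mathcal A$. Write this operator as $A=\sum_{j<N}\sum_sa_{js}(x)D^jL^s$. For generic $E$ the function $f$ acts on the solutions of $L\psi=E\psi$, diagonally in the basis above. In terms of Cauchy data at a regular point $x_0$, the first row of its matrix has the entries $\sum_sa_{js}(x_0)E^s/r(E)$.

By hypothesis $\mu$ and $\nu$ generate the ring of each scheme-theoretic fibre $E=E_0$. By Nakayama's lemma, $f$ is a polynomial in $\mu,\nu$ whose coefficients are holomorphic in $E$ near $E_0$. Since $\mu$ and $\nu$ act by the monodromy matrices, the matrix of $f$ has no pole at $E_0$. This holds for all $E_0$ and $x_0$, so $A=A'r(L)$ for a differential operator $A'$. It commutes with $L$, and hence $f\in\mathcal A$.
\end{proof}

The differentials $dk$ and $\tau\,dk+d\alpha$ extend to $\Gamma$ and define classes $a,b\in H^1(\Gamma,\Z)$. The differential $d\alpha$ is holomorphic, with class $b-\tau a$. If the genus $g$ is zero, then $\alpha=0$, and Lemma \ref{lem:smooth} shows that $L$ has constant coefficients. We assume $g\geq1$ from now on. Then $a\neq0$, so $d\alpha\neq0$, and $\alpha$ defines a branched covering $\pi:\Gamma\to X$. Its degree $n$ is the \emph{degree} of the datum. Riemann's bilinear relations give
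\begin{equation}
n=a\cup b=2\pi\ii\,\Res_p k\,d\alpha . \label{deg}
\end{equation}
In particular $\pi$ is unramified at $p$, and $a,b$ are linearly independent.

By Legendre's relation,
\begin{equation}
\kappa=2\pi\ii k+2\eta_1\alpha-\zeta(\alpha) \label{kappa}
\end{equation}
is a rational function on $\Gamma$, and $\mu,\nu$ take the form of Eq.(\ref{HK}). Thus condition (a) amounts to a covering $\pi$ and a rational function $\kappa$ such that the only pole of $\kappa+\zeta(\alpha)$ is a simple pole at $p$. This is a tangential cover in the sense of \cite{TV}.

These conditions are algebraic, and a datum has no automorphisms because $1/k$ is a local coordinate. Hence the data of genus $g$ and degree $n$ are parametrized by an algebraic variety $\M^N_{g,n}(\tau)$, possibly reducible, with a universal family. We give it the reduced structure. It varies algebraically with the invariants $(g_2,g_3)$ of $\Lambda$. By Eq.(\ref{kappa}), the coefficients of $W$ are regular functions of the datum and of $\eta_1$.

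The \emph{lattice of periods} of a datum is
\[
\Lambda'=\{r+s\tau\mid r,s\in\R,\ ra+sb\in H^1(\Gamma,\Z)\}\supset\Lambda .
\]
It is locally constant in families. It consists of the numbers $\lambda$ for which there is a function $e^{2\pi\ii\lambda k}(1+O(1/k))$ without zeros or poles on $\Gamma\setminus\{p\}$, because a holomorphic differential with real periods vanishes. So $\Lambda'$ is the exact lattice of periods of the operators in the Jacobian. We call the datum \emph{primitive} if $\Lambda'=\Lambda$.

Let $\Lambda'$ have index $e$ and an oriented basis $\lambda_j=r_j+s_j\tau$ $(j=1,2)$. Replace $k$, $\tau k+\alpha$, $E$ by $\lambda_1k+s_1\alpha$, $\lambda_2k+s_2\alpha$, $\lambda_1^NE$. By Eq.(\ref{deg}) this gives an isomorphism
\begin{equation}
\{\text{data in }\M^N_{g,n}(\tau)\text{ with lattice }\Lambda'\}\cong\{\text{primitive data in }\M^N_{g,n/e}(\lambda_2/\lambda_1)\}. \label{isog}
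\end{equation}
In particular the left side is empty unless $e$ divides $n$.

\subsection{The equation of the curve and an a priori bound}
Set $z=e^{2\pi\ii\alpha}$. Analytic continuation of $(k,z)$ maps $\Gamma\setminus\{p\}$ to the surface
\[
S=(\C\times\C^*)\big/\bigl((k,z)\sim(k+1,z/q)\bigr),
\]
which $(\mu,\nu)$ identifies with $(\C^*)^2$. The following form of the equation of the image is due to D'Hoker and Phong \cite{DP}.

\begin{prop}\label{prop:F}
For each datum of degree $n$ there is $H\in\Pol_n$ such that $\Gamma\setminus\{p\}$ is the normalization of the curve in $S$ defined by
\begin{equation}
F(k,z)=\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}z^jH(k-j)=0. \label{F}
\end{equation}
For fixed $\tau$, the map $(H,W):\M^N_{g,n}(\tau)\to\Pol_n\times\Pol_N$ is regular and injective.
\end{prop}
\begin{proof}
Let $(k_i(z),z)$ $(i=1,\dots,n)$ represent the points of $\Gamma$ above $z\in\C^*/q^{\Z}=X$. Set $F=\vartheta(z)\prod_i(k-k_i(z))$, with $\vartheta$ as in Eq.(\ref{theta}). At a point of $q^{\Z}$ exactly one $k_i$ has a pole, and it is simple. Hence $F$ is holomorphic, and the map to $S$ is generically injective.

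We have $F(k+1,z/q)=-(z/q)F(k,z)$. Comparing Laurent coefficients in $z$ gives Eq.(\ref{F}). The polynomial $H$ depends linearly on the characteristic polynomial of $\kappa$ over $X$, so it is regular. It determines $(\Gamma,p,k,\alpha)$, and then $W$ determines $E$.
\end{proof}

For a finite set $\Xi\subset\C$ and small $\rho>0$, let $\Sigma(\Xi,\rho)$ be the Riemann sphere with the open discs of radius $\rho$ about the points of $\Xi$ removed.

\begin{lemma}\label{lem:E}
Consider a sequence of data, a sequence of numbers $R>0$, and a fixed finite set $\Xi\subset\{|w|\leq1\}$. Assume that for each small $\rho$ the inverse of the germ $w=k/R$ eventually extends to an embedding $\Sigma(\Xi,\rho)\to\Gamma$. If $R^{-N}W(Rw)\to W_\infty(w)$, then $R^{-N}E\to W_\infty(w)$ locally uniformly on $\C\setminus\Xi$.
\end{lemma}
\begin{proof}
Let $C$ be the maximum of $|E|$ on $|w|=2$. The maximum principle, applied on the two sides of this circle in $\Gamma$, gives $|E|\leq C\max(1,|w/2|^N)$. So along a subsequence $E/C$ converges on $\C\setminus\Xi$ to a function with removable singularities, which is a polynomial $P\neq0$. The Laurent coefficients at infinity converge, so $W(Rw)/C\to P$. Hence $R^N/C$ has a finite limit $c$, $P=cW_\infty$ and $c\neq0$. This argument applies to every subsequence.
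\end{proof}

\begin{prop}\label{prop:bound}
Fix $n$ and $q_0<1$. If $|q|\leq q_0$ and $W$ stays in a bounded set, then $H$ stays in a bounded set.
\end{prop}
\begin{proof}
Suppose that the largest modulus $R$ of a zero of $H$ tends to infinity along a sequence. We may assume that $R^{-n}H(Rw)\to\prod_s(w-w_s)^{n_s}$, with distinct $w_s$ and $\max|w_s|=1$. Set $\Xi=\{w_s\}$ and fix a small $\rho$.

Let $w=k/R\in\Sigma(\Xi,\rho)$ and $|q|^{1/2}\leq|z|\leq|q|^{-1/2}$. We have
\[
\frac{H(k-j)}{H(k)}=1-j\frac{H'(k)}{H(k)}+O\Bigl(\frac{(1+|j|)^n}{R^2}\Bigr),\qquad \frac{H'(k)}{H(k)}=O\Bigl(\frac1R\Bigr),
\]
and $|q^{j(j-1)/2}z^j|\leq(1+|z|)q_0^{(|j|-1)^2/2}$ for $j\neq0$. Therefore
\[
\frac{F(k,z)}{H(k)}=\vartheta(z)-\frac{H'(k)}{H(k)}z\vartheta'(z)+O\Bigl(\frac{1+|z|}{R^2}\Bigr),\qquad z\vartheta'(z)=O(1+|z|).
\]
By Eq.(\ref{theta}), $|\vartheta(z)/(1-z)|$ lies between two positive constants in this annulus. Hence for large $R$ the function $F(k,\cdot)$ has exactly one zero there. It is simple, and
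\[
z(k)=1+H'(k)/H(k)+O(R^{-2}).
\]
So $k\mapsto(k,z(k))$ embeds $\Sigma(\Xi,\rho)$ in $\Gamma$ and sends $\infty$ to $p$. By Lemma \ref{lem:E}, $R^{-N}E\to w^N$.

Every other point of $\Gamma$ has a representative $(k,z)$ with $z$ in the annulus and $|k/R-w_s|<\rho$ for some $s$. The function $k+\log|z|/\log|q|$ is single-valued and continuous on $S$, and it differs from this $k$ by at most $1/2$. So $s$ is locally constant on the complement of $\Sigma(\Xi,\rho)$, and the part with index $s$ is attached only to the circle about $w_s$. It follows that the circle $|w-w_s|=2\rho$ bounds a region of $\Gamma\setminus\{p\}$. By Stokes' theorem,
\[
0=R^{1-N}\oint E\,d\log z\ \longrightarrow\ \oint w^N\,d\Bigl(\sum_t\frac{n_t}{w-w_t}\Bigr)=-2\pi\ii\,n_sNw_s^{N-1}.
\]
Thus every $w_s$ vanishes, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:open}
The map $(\tau,W):\bigcup_\tau\M^N_{g,n}(\tau)\to\mathbb H\times\Pol_N$ is open and has finite fibres. For each $\tau$, every irreducible component of $\M^N_{g,n}(\tau)$ has dimension $N$ and dominates $\Pol_N$.
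\end{cor}
\begin{proof}
A fibre is mapped injectively by $H$ onto a bounded constructible subset of $\C^n$, so it is finite.

The triples $(\Gamma,p,E)$ with a choice of the branch $E^{1/N}\sim k$ form a Hurwitz space, which is a manifold of dimension $2g+N-1$. Near a given datum, take the differentials of the second kind with principal parts $dE^{1/N}$ and $\tau\,dE^{1/N}$ and with the $A$-periods of $a$ and $b$. To require that their $B$-periods be those of $a$ and $b$ imposes $2g$ holomorphic equations. The constant of integration in $k$ is one more parameter. So every component has dimension at least $N$ for fixed $\tau$, and at least $N+1$ when $\tau$ varies. Together with the finiteness of the fibres, this proves the assertions.
\end{proof}

\section{The limit $q\to0$ and the number of spectral curves}\label{sec:lim}

\subsection{Sites and resonances}
Let $W\in\Pol_N$. We call $\xi,\xi'\in\C$ \emph{equivalent} if $\xi-\xi'\in\Z$ and $W(\xi)=W(\xi')$. A \emph{site of level} $l\geq1$ is a pair $(\xi,\xi+l)$ of equivalent points. The sites of level $l$ correspond to the zeros of
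\[
\Delta_lW(\xi)=W(\xi+l)-W(\xi).
\]
As $W$ varies, $\Delta_lW$ runs through all polynomials with leading term $Nl\xi^{N-1}$.

We say that $W$ has a \emph{resonance of type $(l)$ at $\xi$} if $\xi$ is a multiple zero of $\Delta_lW$. It has a \emph{resonance of type $(l,l')$ at $\xi$}, where $l,l'\geq1$, if $\xi$, $\xi+l$ and $\xi+l+l'$ are equivalent. For fixed $\xi$ either condition consists of two independent linear equations. So the polynomials with a resonance of a given type form an irreducible hypersurface in $\Pol_N$.

\begin{lemma}\label{lem:res}
(i) The family of these hypersurfaces is locally finite. Hence the non-resonant polynomials form a connected dense open set.

(ii) If $N\geq4$, a very general point of each hypersurface has only one resonance. For type $(l)$ the multiple zero is exactly double.
\end{lemma}
\begin{proof}
(i) Let $W$ be bounded and let $(\xi,\xi+l)$ be a site with $l\to\infty$. Along a subsequence $\xi/l$ tends to a zero $w$ of $(w+1)^N-w^N$. These zeros are simple, so $\xi$ is a simple zero of $\Delta_lW$. If a third equivalent point lay between $\xi$ and $\xi+l$, then $k^N-w^N$ would have three zeros, counted with multiplicity, on the segment $[w,w+1]$. This is impossible, since its zeros are simple and lie on a circle.

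(ii) The last assertion holds because $\Delta_lW$ is arbitrary. For the first, let $N=4$, and translate $k$ so that $W=k^4+c_2k^2+c_3k+c_4$. Type $(l)$ gives the cuspidal cubic
\[
(c_2,c_3)=(-6y^2-l^2/2,\ 8y^3),\qquad y=\xi+l/2 .
\]
For type $(l,l')$, let $k^3+\beta_2k+\beta_3$ have real zeros with successive differences $l,l'$. Then $\beta_2<0$, and $W=((k-y)^3+\beta_2(k-y)+\beta_3)(k+3y)+\mathrm{const}$. This gives the cubic
\[
(c_2,c_3)=(-6y^2+\beta_2,\ 8y^3+2\beta_2y+\beta_3),
\]
which has a node at $(5\beta_2/2,\beta_3)$. The singular points distinguish all these curves, and the parametrizations are birational. This settles $N=4$.

Let $N\geq5$. By induction choose $W_1\in\Pol_{N-1}$ as in the statement, with its resonance at $0$. If the assertion fails for $N$, then a general $U\in\Pol_N$ with this resonance at $0$ has a second resonance, of one fixed type. Then $U+AW_1$ has such a second resonance, at a point $\xi'$, for all large $A$.

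Suppose that $\xi'$ stays bounded along a sequence $A\to\infty$. Its limit is a resonance of $W_1$. So the two types agree and $\xi'\to0$, while $\xi'\neq0$. This is impossible, because $0$ is a simple zero of $\Delta_lW_1$ for type $(l,l')$ and a double zero for type $(l)$. Hence $\xi'\to\infty$. Now the equation $\Delta_{l_1}(U+AW_1)(\xi')=0$, with $l_1$ the first entry of the second type, gives $\xi'/A\to-(N-1)/N$. The other equation says that the derivative of this difference, or a second divided difference, vanishes. It gives $\xi'/A\to-(N-2)/N$, a contradiction.
\end{proof}

\subsection{Degeneration of the spectral curve}

\begin{prop}\label{prop:deg}
Fix $n$ and $W_0\in\Pol_N$. There is a finite union $\Xi$ of equivalence classes for $W_0$, containing the ends of all sites of level at most $n$, with the following property. Let $\rho$ be small, and let $(q,W)$ be sufficiently close to $(0,W_0)$, depending on $\rho$. Then for every datum of degree $n$ over $(q,W)$:

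(i) The inverse of $k$ extends to an embedding $\Sigma(\Xi,\rho)\to\Gamma$. On its image $z$ and $1/z$ are uniformly bounded, and $E-W(k)\to0$ uniformly as $(q,W)\to(0,W_0)$.

(ii) Each component $Y$ of the complement is attached along circles about equivalent points. If $\xi$ is one of them, then $\mu=e^{2\pi\ii(\xi+y)}$ on $Y$, where $y:Y\to\{|y|<\rho\}$ is a branched covering whose degree is the number of these circles.
\end{prop}

We call the components $Y$ the \emph{pieces} of $\Gamma$.

\begin{proof}
By Proposition \ref{prop:bound} the zeros of $H(k)H(k-1)$ lie in a fixed closed disc. Enlarge it to contain the sites of level at most $n$. Let $\Xi$ be the union of the classes that have at least two points in this disc.

It suffices to prove the assertions along a subsequence of any sequence with $(q,W)\to(0,W_0)$. So let $H\to H_0$. Let $\Xi'$ be the union of $\Xi$ and the zeros of $H_0(k)H_0(k-1)$, and let $\rho'\leq\rho$ be small. For $k\in\Sigma(\Xi',\rho')$ and $z$ in a compact subset of $\C^*$ we have, uniformly,
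\[
F(k,z)/H(k)\to1-zH_0(k-1)/H_0(k).
\]
Hence $F$ has a simple zero $z(k)\to H_0(k)/H_0(k-1)$. Since $z^{\pm1}$ are bounded and $q\to0$, the map $k\mapsto(k,z(k))\in S$ is injective. It embeds $\Sigma(\Xi',\rho')$ in $\Gamma$. Lemma \ref{lem:E}, with $R$ a large constant, shows that $E-W(k)\to0$ there.

Let $Y$ be a component of the complement. On its boundary circle about $\xi$, the function $E$ takes values in a small disc about $W_0(\xi)$. By the argument principle $E(Y)$ lies in the union of these discs. As $Y$ is connected, the values $W_0(\xi)$ coincide. The same argument for $\mu$ shows that the points $\xi$ are congruent modulo $\Z$. It also shows that $\mu$ maps $Y$ properly onto the image of $\{|k-\xi|<\rho'\}$, with degree equal to the number of boundary circles.

A point $\xi\in\Xi'\setminus\Xi$ is equivalent to no other point of $\Xi'$. The component attached at $\xi$ is therefore a disc with coordinate $k=\xi+y$. The embedding extends over this disc, and so do the estimates, by the maximum principle. Finally, replacing $\rho'$ by $\rho$ only adds collars to the pieces.
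\end{proof}

Now let $W_0$ be non-resonant. A piece with one boundary circle is a disc. Any other piece $Y$ lies at a site $(\xi,\xi+l)$, and $y$ has degree two on it. The square of the difference of the two values of $E$ above $y$ is holomorphic in $|y|\leq\rho$. On the boundary it is close to $\Delta_lW_0(\xi+y)^2$, so it has two zeros. Every branch point is a zero, and the number of branch points is even and positive. Hence $Y$ is an annulus with two branch points, and $(y,E)$ embeds $Y$ in $\C^2$. We call such a piece a \emph{handle}.

There are $g$ handles, at distinct sites of levels $l_1,\dots,l_g$. Write the branch points of the $j$-th handle as $k=\xi_j\pm2\sqrt{\epsilon_j}$, where $\xi_j$ is near the left end of the site. The handle is then a part of the curve $y'y''=\epsilon_j$. It is glued to the sphere by $k=\xi_j+y'+y''$ at one end and by $k=\xi_j+l_j+y'+y''$ at the other.

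This construction defines a holomorphic family of curves $\Gamma(\xi,\epsilon)$ for all small $\epsilon\in\C^g$. At $\epsilon=0$ it is the sphere with $\xi_j$ and $\xi_j+l_j$ identified. Since $\rho$ is arbitrary, for our data $\epsilon_j$ tends to $0$ and $\xi_j$ tends to the left end of the site as $(q,W)\to(0,W_0)$.

Let $A_j$ be a positive circle about $\xi_j+l_j$. Let $B_j$ run on the sphere from $\xi_j$ to $\xi_j+l_j$ and return through the handle, so that we have a symplectic basis. Then $a(A_j)=0$ and $a(B_j)=l_j$. Set
\begin{equation}
m_j=-b(A_j),\qquad t_j=b(B_j). \label{mt}
\end{equation}
We call $m_j$ the \emph{multiplicity} of the handle. By Eq.(\ref{deg}), $n=\sum_jl_jm_j$.

\begin{prop}\label{prop:chart}
Let $W_0$ be non-resonant and $(q,W)$ close to $(0,W_0)$. Then all multiplicities are positive. For each choice of $g$ distinct sites and of positive integers $m_j$ with $\sum l_jm_j=n$, there are exactly $m_1\cdots m_g$ data over $(q,W)$. They depend holomorphically on $W$, and each satisfies the hypothesis of Lemma \ref{lem:smooth}.
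\end{prop}
\begin{proof}
Let $\varpi_j$ be the normalized holomorphic differentials of $\Gamma(\xi,\epsilon)$ and $(B_{ij})$ the period matrix. The function $\mu$ is single-valued by construction. Eq.(\ref{mt}) forces $d\alpha=-\sum m_j\varpi_j$. Then $\nu$ is single-valued if and only if $\tau l_j-\sum_im_iB_{ij}\in\Z$ for all $j$. With the units $U_{ij}$ of Eq.(\ref{Fay}), this reads
\begin{equation}
\epsilon_j^{m_j}\prod_{i=1}^gU_{ij}^{m_i}=q^{l_j}\qquad(j=1,\dots,g). \label{B}
\end{equation}
By the Mittag-Leffler criterion, $E$ exists if and only if
\begin{equation}
\Res_pW(k)\varpi_j=0\qquad(j=1,\dots,g). \label{E}
\end{equation}

Up to sign the $m_j$ are winding numbers of $z$, so they are bounded by Proposition \ref{prop:deg} (i). Since $\epsilon_j\to0$ and $q\to0$, Eq.(\ref{B}) gives $m_j>0$.

At $\epsilon=0$, Eq.(\ref{E}) becomes $\Delta_{l_j}W(\xi_j)=0$. The zeros are simple, so Eq.(\ref{E}) determines $\xi$ as a holomorphic function of $(W,\epsilon)$. The functions $\tilde\epsilon_j=\epsilon_j(\prod_iU_{ij}^{m_i})^{1/m_j}$ can replace the $\epsilon_j$ as coordinates, and Eq.(\ref{B}) becomes $\tilde\epsilon_j^{\,m_j}=q^{l_j}$. It has $m_1\cdots m_g$ solutions. They give distinct data, because a datum determines its branch points.

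On the union of $\Sigma(\Xi,\rho)$ and the discs, $z^{\pm1}$ are bounded and $k$ is a coordinate, so the map to $S$ is an injective immersion. Each handle is embedded by $(\mu,E)$. Finally, let $P$ lie in the handle at $(\xi,\xi+l)$, and let $P'$ lie outside it with $\mu(P')=\mu(P)$. Then $P'$ lies on the sphere within $\rho$ of $\xi+j$, or in a piece attached at $\xi+j$, for an integer $j\neq0,l$. We have $W_0(\xi+j)\neq W_0(\xi)$, and $W(k)\to\infty$ as $k\to\infty$ uniformly for $W$ near $W_0$. So $E(P')\neq E(P)$ when $\rho$ is small.
\end{proof}

\subsection{The number of spectral curves}

\begin{thm}\label{thm:count}
Let $N\geq3$ and $g,n\geq1$.

(i) For every $\tau$, all irreducible components of $\M^N_{g,n}(\tau)$ have dimension $N$, and at most $C_N(g,n)$ data have a given dispersion polynomial. In particular $\M^N_{g,n}(\tau)$ is empty if $n<n_N(g)$.

(ii) Let $\tau$ lie outside a certain discrete subset of $\mathbb H$. Then each $W$ in a dense Zariski open subset of $\Pol_N$ belongs to exactly $C_N(g,n)$ data, and this number is positive if $n\geq n_N(g)$. The finite-gap operators with these data have nonsingular spectral curves, and they form $C_N(g,n)$ Jacobians.
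\end{thm}
\begin{proof}
A non-resonant $W$ has $N-1$ sites of each level, and $\sum_{m\geq1}mq^{lm}=q^l/(1-q^l)^2$. So Proposition \ref{prop:chart} gives exactly $C_N(g,n)$ data over each point of a non-empty open subset of $\mathbb H\times\Pol_N$. The least possible value of $\sum l_j$ is $n_N(g)$. Every larger $n$ is reached by increasing the multiplicity of a handle of level one.

Let $T$ be the Zariski closure of the image of $\tau\mapsto(g_2,g_3,\eta_1)$ in $\{g_2^3\neq27g_3^2\}\times\C$. It is irreducible. By subsection \ref{sec:data}, the number of data is a constructible function on $T\times\Pol_N$. So is the number of those satisfying the hypothesis of Lemma \ref{lem:smooth}, since this is an algebraic condition on $(\pi,\kappa,E)$. Both functions are constant outside a proper Zariski closed set. The preimage of that set in $\mathbb H\times\Pol_N$ is a proper analytic subset, so both constants equal $C_N(g,n)$. This analytic subset contains $\{\tau\}\times\Pol_N$ only for a discrete set of $\tau$. This proves (ii).

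By Corollary \ref{cor:open}, distinct points of any fibre persist in all nearby fibres. Hence (i) follows.
\end{proof}

\section{Irreducible components}\label{sec:irr}

\begin{thm}\label{thm:main}
Let $N\geq4$, $g\geq2$ and $n\geq1$. For all but finitely many values of $j(\tau)$, the lattice of periods defines a bijection from the irreducible components of $\M^N_{g,n}(\tau)$ to the lattices $\Lambda'\supset\Lambda$ whose index $e$ divides $n$ and satisfies $n/e\geq n_N(g)$. The components are pairwise disjoint, and their number is given by Eq.(\ref{ncomp}).
\end{thm}

We leave aside the elementary case $g=1$, in which $\pi$ is an isogeny. Until the end of the proof, $N$, $g$ and $n$ are fixed.

\subsection{States and transversal discs}
For each type $(l)$ with $l\leq n$ and each type $(l,l')$ with $l+l'\leq n$, choose $W_0$ as in Lemma \ref{lem:res} (ii), with its resonance at $\xi$. Consider the line $W_\lambda=W_0+\lambda V$, where $V$ is as follows.

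For type $(l)$ take $V=k$. The double site splits into two sites of level $l$, which are exchanged when $\lambda$ goes round $0$. Their distance is of exact order $\varrho=|\lambda|^{1/2}$.

For type $(l,l')$ take $V=(k-\xi)(k-\xi-l)$. Number the three equivalent points $0,1,2$ from the left. There are three nearby sites $01$, $12$, $02$, of levels $l$, $l'$, $l+l'$. The derivatives $W'_{(0)},W'_{(1)},W'_{(2)}$ of $W_0$ at the three points are distinct. With $c=V(\xi+l+l')\neq0$, the sites move with the distinct velocities
\[
0,\qquad -c/(W'_{(2)}-W'_{(1)}),\qquad -c/(W'_{(2)}-W'_{(0)}).
\]
So the difference of the two ends near each of the three points has a simple zero at $\lambda=0$. Here we set $\varrho=|\lambda|$.

We choose constants in the following order. Fix a small $\rho$. Choose $r_0$ so that $W_\lambda$ is non-resonant for $0<|\lambda|\leq r_0$, and so that Proposition \ref{prop:deg} applies with radii $\rho$ and $\rho/2$ for $|\lambda|\leq r_0$ and small $q$. Next choose $r_1>0$ much smaller than $r_0$, as required in the two propositions below.

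The monodromy group of the sites of levels $1,\dots,n$ over the non-resonant set is the full product of $n$ symmetric groups $\mathfrak S_{N-1}$. Indeed, it maps onto each factor because $\Delta_lW$ is arbitrary, and the circle of type $(l)$ gives a transposition in the $l$-th factor alone. Choose a connected, relatively compact open subset $\Omega$ of the non-resonant set which contains loops realizing this group and all the annuli $r_1\leq|\lambda|\leq r_0$.

Finally let $q$ be small, and keep it fixed. By Proposition \ref{prop:chart} and compactness, $\M^N_{g,n}(\tau)$ is an unramified covering over $\Omega$. We call its points over $\Omega$ \emph{states}. A state has $g$ handles $(l_j,m_j)$. By Corollary \ref{cor:open}, every irreducible component contains states. Each state lies on just one component. Two states are \emph{related} if they lie on the same component.

Set $d=\gcd(m_1,\dots,m_g)$. The cycle $B_j$ is well defined modulo the $A$-cycles, so $t_j$ is well defined modulo $d$. Continuation inside $\Omega$ preserves $l_j$, $m_j$ and $t_j\bmod d$. By the choice of $\Omega$, it can bring the handles to any prescribed distinct sites of their levels. We call a level \emph{full} if it carries $N-1$ handles.

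Take a state over one of the annuli, and let $\mathcal Z$ be its component. After we remove finitely many points with $|\lambda|<r_1$ from the disc $|\lambda|\leq r_0$, the preimage of the disc in $\mathcal Z$ is a finite unramified covering. Let $\mathcal C$ be the connected component of this covering that contains the state. The pieces of Proposition \ref{prop:deg} for $W_0$ vary holomorphically along $\mathcal C$. Their attaching circles, their genera and the values of $b$ on these circles are therefore constant. In particular, all states in $\mathcal C$ over the annulus have the same handles $(l_j,m_j)$ away from the resonance.

Suppose that there is a single piece $Y$ at the resonance. Extend each sheet of $y$ over $|y|\geq\rho$, including $\infty$. We obtain a compact Riemann surface $\widehat Y$, which depends holomorphically on the point of $\mathcal C$. We call the added discs \emph{caps}. There are no branch points in $|y|>\rho/2$. So each cap is the part $|t|\leq1/2$ of an embedded unit disc with coordinate $t=\rho/(2y)$, and these discs are disjoint. Since $y$ is single-valued, $a$ vanishes on $H_1(Y,\Z)$. Thus the periods of $d\alpha$ on $Y$ are the values of $b$.

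Below, $\asymp$ and $O(1)$ refer to states over the annulus. The implied constants do not depend on $r_1$, provided that $q$ is small enough in terms of $r_1$.

\subsection{Transformation of the handles}

\begin{prop}\label{prop:move0}
Let $i\neq j$ be handles of a state. There is a related state with the other handles $(l,m)$ unchanged, in which $(l_i,m_i),(l_j,m_j)$ are replaced by

(i) $(l_i+l_j,m_i),\ (l_j,m_j-m_i)$, if $m_j>m_i$ and the level $l_i+l_j$ is not full;

(ii) $(l_i-l_j,m_i),\ (l_j,m_j+m_i)$, if $l_i>l_j$ and the level $l_i-l_j$ is not full.
\end{prop}

We say that the handle $i$ is \emph{raised} or \emph{lowered} by the handle $j$.

\begin{proof}
Use the disc of type $(l_j,l_i)$ in (i) and of type $(l_j,l_i-l_j)$ in (ii). Place the handle $j$ at the site $01$. Place the handle $i$ at $12$ in (i) and at $02$ in (ii), and leave the third site empty. Then $Y$ has genus zero and three boundary circles. So every state of $\mathcal C$ over the annulus occupies exactly two of the three sites.

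Give an empty site multiplicity zero. The values of $b$ on the three circles are
\begin{equation}
m_{01}+m_{02},\qquad m_{12}-m_{01},\qquad -m_{12}-m_{02}. \label{weights}
\end{equation}
In our situation they equal $m+m'$, $-m$, $-m'$ with $m,m'>0$. This leaves two possibilities for $(m_{01},m_{12},m_{02})$, namely $(m+m',m',0)$ and $(m,0,m')$. We must show that both occur in $\mathcal C$.

Suppose that only one occurs. Then the two handles always meet the same sheet of $y$. Let $v$ be the coordinate on the sphere $\widehat Y$ which is $\infty$ at the pole of $y$ on this sheet and $0,1$ at the other two poles, taken in a fixed order. Define $s$ by $y\sim sv$ as $v\to\infty$. This is a holomorphic function without zeros on $\mathcal C$.

As $q\to0$ over the annulus, the handles shrink to two points $y_1,y_2$ of the common sheet, and on that sheet $v\to(y-y_1)/(y_2-y_1)$. Hence
\begin{equation}
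|s|\asymp|\lambda|\qquad(r_1\leq|\lambda|\leq r_0). \label{s}
\end{equation}

On the other hand, apply Eq.(\ref{Koebe}) to $v$ and to $1/v$. At every point of $\mathcal C$, the caps about $0$ and $1$ lie in $|v|\leq9$, and the third cap lies in $|v|\geq\rho/(4|s|)$. So $Y$ contains the annulus $9<|v|<\rho/(4|s|)$, on which the period of $d\alpha$ is a non-zero integer. By Eq.(\ref{modulus}), $1/s$ is bounded on $\mathcal C$. It therefore extends over the punctures, and $|1/s|$ takes its maximum above $|\lambda|=r_0$. This contradicts Eq.(\ref{s}) when $r_1/r_0$ is small.
\end{proof}

These transformations preserve $d$. The next one can change it.

\begin{prop}\label{prop:move1}
Assume that a state has either

(i) two handles $(l,m')$, $(l,m'')$, with indices $i,j$; or

(ii) three handles $(l,m')$, $(l',m')$, $(l+l',m'')$, with indices $i,i',j$.

\noindent Then there is an integer $\theta$, congruent modulo $d$ to $t_i-t_j$ in (i) and to $t_i+t_{i'}-t_j$ in (ii), with the following property. Set $M=m'+m''$ and $d'=\gcd(m',m'',\theta)$. There is a related state in which $(m',m'')$ is replaced by $(d',M-d')$ or by $(M-d',d')$, while all levels and the other multiplicities are unchanged.
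\end{prop}
\begin{proof}
Place the handles at the colliding sites of the disc of type $(l)$ or $(l,l')$. Then $Y$ has genus one. The values of $b$ on its boundary circles are $M,-M$ in (i), and $M,0,-M$ in (ii) by Eq.(\ref{weights}). So every state of $\mathcal C$ over the annulus has handles of the same form, with a pair $(\tilde m',\tilde m'')$ of positive integers whose sum is $M$.

The class $b$ induces a homomorphism $\beta:H_1(\widehat Y,\Z)\to\Z/M\Z$. For the given state, $H_1(\widehat Y,\Z)$ is generated by the core of a handle and a loop $\gamma\subset Y$ passing once through each of the handles. Modulo $A$-cycles we may take $\gamma\equiv B_i-B_j$ in (i) and $\gamma\equiv B_i+B_{i'}-B_j$ in (ii). Set $\theta=b(\gamma)$. Then the image of $\beta$ is generated by $d'$, and $0<d'<M$.

The group $SL_2(\Z)$ acts transitively on the homomorphisms $\Z^2\to\Z/M\Z$ with this image. Hence the pairs $(\widehat Y,\beta)$ define a holomorphic map
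\[
\Phi:\mathcal C\to X_1(M/d')
\]
to a compact connected modular curve. Write $\widehat Y=\C/(\Z+\tau'\Z)$ with $\tau'$ in the standard fundamental domain, and set $h=\Imag\tau'$. The set $h>2$ consists of disjoint punctured discs about the cusps, and $h$ is harmonic there. On each disc the value of $\beta$ on the horizontal cycle is constant up to sign. We call it the \emph{label} of the cusp. Some cusp has the label $\pm d'$. We prove two facts about $\Phi$.

First, \emph{$\Phi(\mathcal C)$ omits a neighbourhood of every cusp with non-zero label.} By Eq.(\ref{Koebe}), applied to a lift to $\C$, each cap lies within distance $8$ of its centre. There are at most three caps. So for $h>48$ the piece $Y$ contains a horizontal annulus of modulus $(h-48)/3$. If the label is not zero, the period of $d\alpha$ on this annulus is a non-zero integer, and Eq.(\ref{modulus}) bounds $h$.

Second, we compute $h$ over the annulus. As $q\to0$, the surface $\widehat Y$ degenerates to a cycle of two or three spheres, and the two nodes on each sphere are at a distance of order $\varrho$. By Eq.(\ref{Tate}), $e^{-2\pi h}\asymp\prod(|\epsilon|/\varrho^2)$, where the product runs over the handles in $Y$. We read off the $\epsilon$'s from Eqs.(\ref{B}, \ref{U}). In (i) we have $|U_{ij}|\asymp\varrho^2$, so
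\[
|\epsilon_i|^{\tilde m'}\varrho^{2\tilde m''}\asymp|q|^l,\qquad |\epsilon_j|^{\tilde m''}\varrho^{2\tilde m'}\asymp|q|^l .
\]
In (ii) we have $|U_{ij}|\asymp|U_{i'j}|\asymp\varrho$ and $|U_{ii'}|\asymp\varrho^{-1}$, so
\[
|\epsilon_i|^{\tilde m'}\varrho^{\tilde m''-\tilde m'}\asymp|q|^l,\quad
|\epsilon_{i'}|^{\tilde m'}\varrho^{\tilde m''-\tilde m'}\asymp|q|^{l'},\quad
|\epsilon_j|^{\tilde m''}\varrho^{2\tilde m'}\asymp|q|^{l+l'} .
\]
In both cases we obtain
\begin{equation}
2\pi h=\Bigl(\frac1{\tilde m'}+\frac1{\tilde m''}\Bigr)\Bigl(l_j\log\frac1{|q|}+2M\log\varrho\Bigr)+O(1). \label{h}
\end{equation}
Since $q$ is small, these states are mapped into the discs about the cusps, and the label is $\pm\tilde m'$. Since $r_1/r_0$ is small, on each connected part of $\mathcal C$ over the annulus the values of $h$ above $|\lambda|=r_1$ are all smaller than those above $|\lambda|=r_0$.

Now suppose that no state of $\mathcal C$ over the annulus has $\tilde m'\equiv\pm d'\pmod M$. Let $\mathcal U$ be the union of the discs about the cusps whose label is neither $0$ nor $\pm d'$. The image of $\Phi$ omits an open set, so $\Phi$ extends to the compact bordered surface obtained by filling in the punctures of $\mathcal C$. The boundary of this surface is mapped into $\mathcal U$. The complement of $\mathcal U$ is connected, so the number of preimages, counted with multiplicity, is the same for all its points. At a cusp with label $\pm d'$ this number is zero. Hence $\Phi(\mathcal C)\subset\mathcal U$.

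By the first fact, $h$ is then a bounded harmonic function on $\mathcal C$. Its sum over the fibres extends to a harmonic function on $|\lambda|\leq r_0$. The means of this function on the circles $|\lambda|=r_1$ and $|\lambda|=r_0$ are equal, which contradicts Eq.(\ref{h}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathcal Z$ be a component consisting of primitive data. We bring a state of $\mathcal Z$ to a normal form.

\emph{Step 1: some state has a handle of level one.} Take a state with $\sum l_j$ minimal, and let $l_1$ be its lowest level. The class $a$ is not divisible, so $\gcd(l_1,\dots,l_g)=1$. If $l_1>1$, let $l_i$ be the lowest occupied level not divisible by $l_1$. The level $l_i-l_1$ is empty, so the handle $i$ can be lowered by the handle $1$. This contradicts minimality.

\emph{Step 2: an extremal state.} Consider all states of $\mathcal Z$, with all numberings of the handles for which $l_1=1$. Let $\delta$ be the least value of $m_i$, $i\geq2$, that occurs. Among the numbered states in which it occurs, take one with $m_1$ maximal. Let $r$ be its highest occupied level.

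If, in a state with $l_1=1$, some level below the highest one is not full, then $m_1$ can be increased without changing the other multiplicities. Indeed, take the highest such level $l$. The level $l+1$ is occupied, and a handle there can be lowered by the handle $1$. So in our extremal state the levels $1,\dots,r-1$ are full.

We claim that $m_j=\delta$ for all $j\geq2$. Otherwise there are $i,j\geq2$ with $m_i=\delta<m_j$. As $g\geq2$, the level $r$ carries a handle other than the first, so we may choose one of $i,j$ at level $r$. Raise $i$ by $j$ to the empty level $l_i+l_j>r$. This changes neither $m_1$ nor $m_i$. The level $l_i$ is now not full and lies below the highest level. So $m_1$ can be increased, which is a contradiction.

\emph{Step 3: $\delta=1$.} There is a handle $j\geq2$ of level one. Apply Proposition \ref{prop:move1} (i) to the handle $1$ and any such $j$. The new state has handles $(1,M-d')$ and $(1,d')$, where $d'$ divides $\delta$. The minimality of $\delta$ gives $d'=\delta$. Hence $\delta$ divides $m_1$, so that $d=\delta$, and $t_j\equiv t_1\pmod\delta$.

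Let $j$ be a handle of level $l\geq2$. Then the level one is full, so it has $N-1\geq3$ handles. We can therefore choose distinct handles $i,i'\geq2$ of levels $1$ and $l-1$. Apply Proposition \ref{prop:move1} (ii) to $i,i',j$. The handle $1$ is unchanged, and minimality again gives $d'=\delta$. Thus $t_j\equiv t_i+t_{i'}\pmod\delta$.

By induction on the level, $t_j\equiv l_jt_1\pmod\delta$ for all $j$. By Eq.(\ref{mt}), the class $b-t_1a$ is divisible by $\delta$. Since the datum is primitive, $\delta=1$.

\emph{Step 4: the normal form.} We have found a state of $\mathcal Z$ with
\begin{equation}
l_j=\Bigl\lceil\frac j{N-1}\Bigr\rceil,\qquad m_1=m:=n-n_N(g)+1,\qquad m_2=\dots=m_g=1. \label{normal}
\end{equation}
We show that all states of this form are related. Use the disc of type $(1,r)$, and fix a point of $|\lambda|=r_0$. Fix an arrangement of the handles in which the first is at the site $01$ and another handle $j$, of level $r$, is at $12$. The site $02$ is empty. Every state of the form (\ref{normal}) is related to one of the $m$ states with this arrangement.

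These $m$ states correspond to the choices of an $m$-th root in Eq.(\ref{B}) for $\epsilon_1$. By Eq.(\ref{U}), the limit of $\prod_iU_{i1}^{m_i}$ as $q\to0$ has a simple pole at $\lambda=0$, which comes from $U_{j1}$. It has no other zero or pole in the disc. So the circle $|\lambda|=r_0$ permutes the $m$ states cyclically, and they are all related.

Conversely, for $n\geq n_N(g)$ states of the form (\ref{normal}) exist by Proposition \ref{prop:chart}. They are primitive, because $a(A_2)=0$, $b(A_2)=-1$ and $a(B_1)=1$. We conclude that for all small $q$ the primitive part of $\M^N_{g,n}(\tau)$ is non-empty and irreducible when $n\geq n_N(g)$.

\emph{Step 5: other lattices.} The primitive data form an open and closed part of an algebraic family over $(g_2,g_3)$. The set of parameters with an irreducible fibre is constructible \cite[9.7.7]{EGA}. Membership depends only on $j(\tau)$, and the set contains all large values of $j(\tau)$. So it omits only finitely many values. Apply this to the degrees $n/e$ and to the finitely many lattices $\Lambda'$ of index $e\mid n$, and use Eq.(\ref{isog}) and Theorem \ref{thm:count} (i). There are $\sigma_1(e)$ lattices of index $e$, and the theorem follows.\qed

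\subsection{The Severi problem for Calogero--Moser curves}
Let $\mathcal V_{g,n}(\tau)$ be the variety of quadruples $(\Gamma,p,k,\alpha)$ of genus $g$ and degree $n$ that satisfy condition (a). By \cite{Kr2,TV,GK}, these are the normalizations of the spectral curves of geometric genus $g$ of the elliptic Calogero--Moser system with $n$ particles.

\begin{cor}\label{cor:severi}
Let $2\leq g\leq n$. For all but finitely many values of $j(\tau)$, the irreducible components of $\mathcal V_{g,n}(\tau)$ correspond bijectively to the lattices $\Lambda'\supset\Lambda$ whose index divides $n$ and is at most $n/g$. In particular the primitive tangential covers of genus $g$ and degree $n$ form one irreducible family.
\end{cor}
\begin{proof}
Take $N=2g$. By the Riemann--Roch theorem, the map $\M^N_{g,n}(\tau)\to\mathcal V_{g,n}(\tau)$ that forgets $E$ is surjective. It preserves the lattice of periods, which is locally constant on both sides. Since $n_N(g)=g$, the assertion follows from Theorem \ref{thm:main}.
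\end{proof}

\section{Examples}\label{sec:exa}

\subsection{The case $N=3$, $g=n=1$}
Here $C_3(1,1)=2$. This agrees with \cite[\S3.2.2]{ER}, where it is shown that
\[
\partial^3+(c-3\wp)\partial-\tfrac32\wp'+e\wp,\qquad \partial=d/dx,
\]
is finite-gap exactly when $e^2=-3c$. The dispersion polynomial determines $c$, and two values of $e$ remain.

\subsection{The case $N=4$, $g=3$, $n=6$}
The possible levels are $(1,1,1)$, $(1,1,2)$, $(1,1,3)$, $(1,1,4)$, $(1,2,2)$, $(1,2,3)$ and $(2,2,2)$. Their contributions give
\[
C_4(3,6)=56+108+36+9+18+27+1=255 .
\]
Since $n_4(3)=3$, these $255$ curves lie on four components for a generic lattice. One is primitive, and the other three belong to the lattices of index two.

\subsection{The case $N=3$, $g=4$, $n=8$}\label{sec:three}
We show that the primitive part is reducible for small $q$, and hence, by constructibility, for all but finitely many $j(\tau)$.

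A cubic $W$ with inflection point $k_*$ satisfies $W(2k_*-k)=2W(k_*)-W(k)$. Therefore
\[
(k,\alpha,E)\mapsto(2k_*-k,\ -\alpha,\ 2W(k_*)-E)
\]
is an involution of $\M^3_{g,n}(\tau)$ over $\Pol_3$. In the situation of Proposition \ref{prop:chart} it exchanges the two sites of each level, together with their values of $m_j$ and $\epsilon_j$. There it is a deck transformation. So if it fixes one of these data, it is the identity on the component containing it.

There are four data with the handles $(1,2),(1,2),(2,1),(2,1)$. By symmetry, $\epsilon_1^2/q$ and $\epsilon_2^2/q$ have the same limit as $q\to0$. The four data are distinguished by the signs of $\epsilon_1$ and $\epsilon_2$, and the two with $\epsilon_1/\epsilon_2\to1$ are fixed. A datum with the handles $(1,3),(1,1),(2,1),(2,1)$ is not fixed. Both kinds are primitive, because $l_1=m_3=1$. They lie on different components, so Theorem \ref{thm:main} is false for $N=3$.

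\section{Concluding remarks}\label{sec:rmk}

For a generic lattice we have found which genera occur, and how often, in every order $N\geq3$, and we have found the irreducible families in every order $N\geq4$. Several questions are not settled here.

We have not determined the components for $N=3$. Lemma \ref{lem:res} (ii) fails in this case, because a cubic has only one essential parameter and several collisions occur at once. We do not know whether the symmetry of subsection \ref{sec:three} is the only new invariant. For $N=2$ there are no collisions at all, so the method of section \ref{sec:irr} does not apply.

The dimension and the bound $n\geq n_N(g)$ hold for every lattice, but we have not described the exceptional lattices in Theorem \ref{thm:main}. It would be interesting to know whether there are any.

Finally, for special $W$ a datum can also belong to operators with a singular spectral curve. We have not studied whether all of these are limits of operators with nonsingular spectral curves. Nor have we located, inside our families, the operators with a single pole that are considered in \cite{ER}.

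\appendix
\section{Classical formulae and estimates}

Jacobi's triple product identity is
\begin{equation}
\vartheta(z):=\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}z^j=(1-z)\prod_{j\geq1}(1-q^j)(1-q^jz)(1-q^j/z). \label{theta}
\end{equation}
We have $\vartheta(z/q)=-(z/q)\vartheta(z)$.

We use the standard behaviour of periods when nodes $y'y''=\epsilon_j$ are opened (see \cite[Chapter III]{Fay}). For the family $\Gamma(\xi,\epsilon)$ of section \ref{sec:lim}, the normalized differentials $\varpi_j$ depend holomorphically on $(\xi,\epsilon)$ away from the nodes, and
\begin{equation}
e^{2\pi\ii B_{jj}}=\epsilon_jU_{jj},\qquad e^{2\pi\ii B_{ij}}=U_{ij}\quad(i\neq j), \label{Fay}
\end{equation}
where the $U_{ij}$ are holomorphic and have no zeros. At $\epsilon=0$ we have
\[
\varpi_j=\frac1{2\pi\ii}\Bigl(\frac1{k-\xi_j-l_j}-\frac1{k-\xi_j}\Bigr)dk,
\]
and
\begin{equation}
U_{jj}=-\frac1{l_j^2},\qquad U_{ij}=\frac{(\xi_i+l_i-\xi_j-l_j)(\xi_i-\xi_j)}{(\xi_i+l_i-\xi_j)(\xi_i-\xi_j-l_j)}. \label{U}
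\end{equation}
Similarly, open the nodes of a cycle of spheres, using an affine coordinate on each sphere. If $\varrho_s$ is the distance between the two nodes on the $s$-th sphere, the modulus $\tau'$ of the resulting torus satisfies
\begin{equation}
|e^{2\pi\ii\tau'}|\sim\prod_j|\epsilon_j|\Big/\prod_s\varrho_s^2\qquad(\epsilon\to0). \label{Tate}
\end{equation}

Let $f$ be holomorphic and injective on the unit disc, and let it omit the value $c$. Koebe's theorems give
\begin{equation}
|f(t)-f(0)|\leq2|f'(0)|\leq8|c-f(0)|\qquad(|t|\leq1/2). \label{Koebe}
\end{equation}

The modulus of an annulus is the ratio of height to circumference of a conformally equivalent cylinder. The area of $\Gamma$ for the metric $|d\alpha|$ is $n\Imag\tau$. If the period of $d\alpha$ on an annulus $\mathcal R\subset\Gamma$ is a non-zero integer, then every core curve has length at least one, and the length--area inequality gives
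\begin{equation}
\operatorname{mod}\mathcal R\leq n\Imag\tau . \label{modulus}
\end{equation}

\end{document}
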